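\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newcommand{\Ni}{\mathbb{N}}
\newcommand{\Ri}{\mathbb{R}}
\newcommand{\Ci}{\mathbb{C}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\proof}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\bigskip}

\begin{document}

\begin{center}
{\bf ANALYTICITY AND DAVIES-GAFFNEY ESTIMATES} \\[2mm]
{\bf FOR CENTERED RANDOM WALKS: A SHORT PROOF}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent ABSTRACT.
Let $K$ be a centered probability density, not necessarily symmetric, on a
compactly generated locally compact group. Dungey proved that the Markov
operator of $K$ is analytic in $L^p$ for $1<p<\infty$ and that its powers
satisfy Davies-Gaffney estimates. We give a short, self-contained proof of both
theorems, which treats all groups at once and uses no structure theory.
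Centeredness is exploited through one elementary lemma, which says that an almost
additive function on the group is close to a homomorphism. Applied to a matrix
coefficient, the lemma leads to analyticity. Applied to a squared norm, it leads
to the Davies-Gaffney estimates.

\section{Introduction and statement of results} \label{s1}

This paper concerns two properties of a random walk on a locally compact group:
regularity in time, and Gaussian decay away from the diagonal. For symmetric
walks both are classical (see \cite{Car,Var85,HS,VSC}). For non-symmetric walks
on Lie groups, Alexopoulos \cite{Ale} and Varopoulos \cite{Var00} obtained
Gaussian estimates under the hypothesis that the walk is centered. Discrete
groups were studied by Mathieu \cite{Mat}, using decompositions into cycles, and
by Dungey \cite{Ddisc}, whose method has recently been adapted to families of
walks on nilpotent groups in \cite{MST}. In \cite{D}, Dungey established both
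properties for centered walks on every compactly generated locally compact group.

The proof in \cite{D} writes the discrete Laplacian as a combination of
second-order differences, and this requires a good deal of information about the
group. For Lie groups it uses the structure of the commutator subgroup and
Varopoulos' theorem on distance distortion. For general groups it uses
approximation by Lie groups, the lifting of one-parameter subgroups, a Baire
category argument and Borel cross sections. Analyticity is then obtained from a
spectral criterion of Nevanlinna and an interpolation theorem of Blunck. Our aim
is to give a proof which needs none of these. Apart from basic properties of Haar
measure, the only theorem we quote for it is that of Riesz and Thorin.

We keep the notation of \cite{D}. Let $G$ be a compactly generated locally
compact group with identity $e$, left Haar measure $dg$ and modular function
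$\Delta$, so that $\Delta(g^{-1})dg$ is a right Haar measure. Write
$L^p=L^p(G;dg)$ and $(f_1,f_2)=\int_G dg\, f_1\overline{f_2}$. Fix an open,
symmetric, relatively compact neighborhood $U$ of $e$ which generates $G$, and put
\[
\rho(g)=\min\{n\geq 1\colon g\in U^n\}.
\]
The function $\rho$ is symmetric, subadditive and bounded on compact sets. Let
$(L(g)f)(h)=f(g^{-1}h)$, $\partial_g=L(g)-I$ and
$\Gamma_p(f)=\sup_{u\in U}\|\partial_u f\|_p$. Any representation $\pi$ of $G$
satisfies
\begin{equation} \label{etel}
\pi(u_1\cdots u_n)-I=\sum_{j=1}^n \pi(u_1\cdots u_{j-1})\,(\pi(u_j)-I),
\end{equation}
and in particular $\|\partial_g f\|_p\leq\rho(g)\Gamma_p(f)$.

A probability density $K$ on $G$ has convolution powers $K^{(n)}$ and Markov
operator
\[
Tf=K*f=\int_G dg\, K(g)L(g)f,
\]
which is a contraction in every $L^p$. One calls $T$ {\it analytic} in $L^p$ if
$\|(I-T)T^n\|_{p\to p}\leq cn^{-1}$ for all $n\in\Ni=\{1,2,\ldots\}$. Let $\ce$ be
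the set of locally bounded Borel functions $\psi\colon G\to\Ri$ with
$\Gamma_\infty(\psi)\leq 1$. For $\psi\in\ce$ and $\lambda\in\Ri$ put
$T_\lambda=e^{\lambda\psi}Te^{-\lambda\psi}$.

\subsection{Centered densities} \label{s1s1}

We consider the following assumptions on $K$.

\medskip

(i) $\inf_W K>0$ for some open, symmetric, relatively compact neighborhood $W$ of
$e$ which generates $G$.

(ii) $\int_G dg\, K(g)\rho(g)^2<\infty$.

\medskip

\noindent
We call $K$ {\it sub-Gaussian} if (i) holds and $K\leq ce^{-b\rho^2}$ for some
$c,b>0$. This implies (ii), by (\ref{egint}) below. We call $K$ {\it centered} if
\[
\int_G dg\, K(g)\eta(g)=0
\]
for every continuous homomorphism $\eta\colon G\to\Ri$. The integral converges
under (ii), because $|\eta|\leq c\rho$. This is one of the equivalent definitions
given in \cite{D}.

\begin{thm} \label{tanal}
If $K$ is centered and satisfies {\rm (i)} and {\rm (ii)}, then $T$ is analytic in
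$L^p$ for every $p\in(1,\infty)$.
\end{thm}

As in \cite{D}, this rests on a bilinear estimate.

\begin{thm} \label{tform}
If $K$ is centered and satisfies {\rm (ii)}, then there is a $c>0$ such that
\[
|((I-T)f_1,f_2)|\leq c\,\Gamma_p(f_1)\,\Gamma_{p'}(f_2)
\]
whenever $1\leq p\leq\infty$, $1/p+1/p'=1$, $f_1\in L^p$ and $f_2\in L^{p'}$.
\end{thm}

The second main result is the Davies-Gaffney estimate.

\begin{thm} \label{tdg}
If $K$ is centered and sub-Gaussian, then there is an $\omega>0$ such that
$\|T_\lambda^n\|_{2\to 2}\leq e^{\omega\lambda^2n}$ for all $n\in\Ni$,
$\lambda\in\Ri$ and $\psi\in\ce$.
\end{thm}

It has the following consequences, in which $\chi_E$ is multiplication by the
characteristic function of $E$ and
$d(E,F)=\inf\{\rho(gh^{-1})\colon g\in E,\ h\in F\}$.

\begin{thm} \label{tgauss}
Let $K$ be centered and sub-Gaussian.

\noindent {\rm (I)} For each $p\in(1,\infty)$ there are $c,b>0$ such that
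\[
\|\chi_ET^n\chi_F\|_{p\to p}\leq ce^{-b\,d(E,F)^2/n}
\]
for all $n\in\Ni$ and all non-empty Borel sets $E,F\subseteq G$.

\noindent {\rm (II)} There are $c,b>0$ such that
$K^{(n)}(g)\leq c\Delta(g)^{-1/2}e^{-b\rho(g)^2/n}$ for all $n\in\Ni$ and $g\in G$.
\end{thm}

These statements contain both sets of main results in \cite{D}. Theorems 1.2, 1.3,
1.5, 1.6, 1.8 and Corollary 1.4 there concern connected Lie groups. On such a
group every neighborhood of $e$ generates, and the exponential moments assumed in
\cite{D} imply (ii). Theorems 1.16 and 1.17 there concern general groups and
bounded, compactly supported densities satisfying (i), and such densities are
sub-Gaussian. We do not revisit the applications made in \cite{D} to difference
estimates, groups of polynomial growth and sublaplacians. Analyticity for wider
classes of measures is studied in \cite{Dptrf,Dcontr,Dhok}, and we claim no
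novelty for the weaker moment condition (ii). Our contribution is the proof.

\subsection{Organization of the paper} \label{s1s2}

In Section~\ref{s2} we deduce Theorem~\ref{tanal} from Theorem~\ref{tform}.
Section~\ref{s3} contains the main lemma, of which Theorem~\ref{tform} is an
immediate consequence. The same lemma gives Theorem~\ref{tdg} in
Section~\ref{s4}, and Theorem~\ref{tgauss} follows in Section~\ref{s5}.

Several ideas are borrowed. The central role of Theorem~\ref{tform}, and the
principle that a centered Laplacian is of second order, are Dungey's
\cite{Ddisc,D}. Lemma~\ref{lstab} is a dual form of that principle. Its proof
combines the doubling trick used by Hyers \cite{Hye} for almost additive maps with
the compactness argument of Peetre's lemma \cite{Pee}. We know of no earlier use
of such a lemma for these theorems. Lemma~\ref{lvar} is a variant of the usual
comparison of Dirichlet forms (cf.\ \cite[Chapter VII]{VSC}). The pairing of square
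functions for $T$ and $T^*$ is familiar in the theory of analytic, or Ritt,
operators (cf.\ \cite{LM}), and a related quadratic form criterion appears in
\cite{Dcontr}. Our passage from $L^2$ to $L^p$ reproves a case of Blunck's theorem
\cite{Blu}, by means of the identity behind Marchaud's inequality \cite{Mar}. See
\cite{BGT} for other criteria involving the operators $I-T^m$. The deductions in
Section~\ref{s5} are the standard ones of Davies' method \cite{Dav,HS,D}.

A change of $U$ alters $\rho$ and $\Gamma_p$ by bounded factors, and so does not
affect any of the theorems (in Theorem~\ref{tdg}, rescale $\psi$ and $\lambda$).
When (i) holds we therefore take $U=W$. The letters $c,b$ denote positive constants
which may differ between occurrences.

\section{Proof of Theorem~\ref{tanal}} \label{s2}

We begin by showing that averaging against $K$ decreases the norm by a definite
amount. For use in Section~\ref{s4} we allow representations other than $L$.
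Given a strongly continuous representation $\pi$ of $G$ by bounded operators on
$L^2$, write
\[
\Gamma_\pi(f)=\sup_{u\in U}\|\pi(u)f-f\|_2 .
\]

\begin{lemma} \label{lvar}
Let $K$ satisfy {\rm (i)}. There is an $\varepsilon>0$ such that, for every $\pi$
with $\sup_{u\in U}\|\pi(u)\|_{2\to2}\leq 3$, one has
\[
\Big\|\int_G dg\,K(g)\pi(g)f\Big\|_2^2+\varepsilon\,\Gamma_\pi(f)^2
\leq\int_G dg\,K(g)\|\pi(g)f\|_2^2
\]
whenever $f\in L^2$ and the right side is finite.
\end{lemma}

\proof
Put $v=\int_G dg\,K(g)\pi(g)f$ and $\Phi(g)=\|\pi(g)f-v\|_2^2$. Expanding the square
gives
\[
\int_G dg\,K(g)\Phi(g)=\int_G dg\,K(g)\|\pi(g)f\|_2^2-\|v\|_2^2,
\]
so we must bound $\Gamma_\pi(f)^2$ by a multiple of the left side. Let $u\in U$. For
$g\in A_u:=U\cap Uu^{-1}$ we have
\[
\|\pi(u)f-f\|_2^2=\|\pi(g^{-1})(\pi(gu)f-\pi(g)f)\|_2^2\leq 18\,(\Phi(gu)+\Phi(g)).
\]
Integrate over $A_u$ against the right Haar measure $dm=\Delta(g^{-1})dg$. Since
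$K$ and $\Delta$ are bounded below on $U$,
\[
m(A_u)\,\|\pi(u)f-f\|_2^2\leq 36\int_U dm\,\Phi\leq c\int_G dg\,K(g)\Phi(g).
\]
Finally, $u\mapsto m(U\cap Uu^{-1})$ is continuous, by continuity of translation in
$L^1(m)$. It is positive on the compact set $\overline U$, because for
$u\in\overline U$ the open set $Uu$ meets $U$. Hence $\inf_{u\in U}m(A_u)>0$.
\qed

\noindent {\bf Proof of Theorem~\ref{tanal} for $p=2$.}
With $\pi=L$ the lemma reads $\varepsilon\Gamma_2(f)^2\leq\|f\|_2^2-\|Tf\|_2^2$. Replace $f$
by $T^kf$ and sum, to obtain
\[
\sum_{k\geq0}\Gamma_2(T^kf)^2\leq c\|f\|_2^2 .
\]
The same bound holds for $T^*$, which is the Markov operator of the density
$\Delta(g^{-1})K(g^{-1})$, since this density also satisfies (i). By
Theorem~\ref{tform} and the Cauchy-Schwarz inequality,
\begin{align*}
(n+1)\,|((I-T)T^nf_1,f_2)|
&=\Big|\sum_{k=0}^n((I-T)T^kf_1,(T^*)^{n-k}f_2)\Big| \\
&\leq c\sum_{k=0}^n\Gamma_2(T^kf_1)\,\Gamma_2((T^*)^{n-k}f_2)
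\leq c\|f_1\|_2\|f_2\|_2 .
\end{align*}
Thus $T$ is analytic in $L^2$.
\qed

\noindent {\bf Proof of Theorem~\ref{tanal} for general $p$.}
Iteration of the identity $I-T^m=\frac12(I-T^m)^2+\frac12(I-T^{2m})$ gives
\begin{equation} \label{emar}
I-T=\sum_{j\geq0}2^{-j-1}(I-T^{2^j})^2,
\end{equation}
with norm convergence in each $L^q$. Suppose that $T$ is analytic in $L^p$. The
operator $(I-T^m)T^n=\sum_{k=0}^{m-1}(I-T)T^{n+k}$ then has norm at most
$c\min(1,m/n)$ in $L^p$, and it has norm at most $2$ in every $L^r$. If
$\frac1q=\frac2{3p}+\frac1{3r}$ with $1\leq r\leq\infty$, the Riesz-Thorin theorem
yields
\[
\|(I-T^m)T^n\|_{q\to q}\leq c\min(1,m/n)^{2/3},\qquad m,n\in\Ni .
\]
Multiplying (\ref{emar}) by $T^{2n}$, we find that
\[
\|(I-T)T^{2n}\|_{q\to q}\leq c\sum_{j\geq0}2^{-j}\min(1,2^j/n)^{4/3}\leq cn^{-1}.
\]
As $T$ is a contraction, it follows that $T$ is analytic in $L^q$. Starting from
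$p=2$, we reach in $k$ steps every $q$ with
$\frac12(\frac23)^k\leq\frac1q\leq1-\frac12(\frac23)^k$, and hence every
$q\in(1,\infty)$.
\qed

\section{Proof of Theorem~\ref{tform}} \label{s3}

Fix $a\geq0$ and put $w=\rho e^{a\rho}$. Only the values $a=0$ and $a=2$ will be
needed. For a continuous function $\varphi\colon G\to\Ci$, we measure the failure of
additivity and the size of $\varphi$ by
\[
D_a(\varphi)=\sup_{u\in U,\ g\in G}\frac{|\varphi(ug)-\varphi(u)-\varphi(g)|}{w(g)},
\qquad
N_a(\varphi)=\sup_{g\in G}\frac{|\varphi(g)|}{\rho(g)w(g)} .
\]
Since $U$ generates $G$, the set $H=\{\varphi\colon D_a(\varphi)=0\}$ is the space of
continuous homomorphisms $G\to\Ci$.

\begin{lemma} \label{lstab}
There is a $c>0$, depending only on $G$, $U$ and $a$, such that
\[
\inf_{\eta\in H}N_a(\varphi-\eta)\leq cD_a(\varphi)
\]
for every continuous $\varphi$ with $D_a(\varphi)<\infty$.
\end{lemma}

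\proof
We omit the subscript $a$, and put $M=\sup_U|\varphi|$, which is finite. Write
$g=u_1\cdots u_n$ with $u_j\in U$ and $n=\rho(g)$. Removing the letters one at a time
from the left gives $|\varphi(g)|\leq nM+nw(g)D(\varphi)$. Hence
$N(\varphi)\leq M+D(\varphi)$.

Choose an open neighborhood $V$ of $e$ with $V^2\subseteq U$, and a finite set
$S\subseteq G$ with $U\subseteq VS$. For $v\in V$ we have
\[
2|\varphi(v)|\leq|\varphi(v^2)|+w(v)D(\varphi)\leq M+cD(\varphi).
\]
So for any $u=vs\in U$, with $v\in V$ and $s\in S$,
\[
|\varphi(u)|\leq|\varphi(v)|+|\varphi(s)|+w(s)D(\varphi)
\leq\tfrac12M+\max_S|\varphi|+cD(\varphi).
\]
Taking the supremum over $u$ gives $M\leq2\max_S|\varphi|+cD(\varphi)$, and therefore
\begin{equation} \label{efin}
N(\varphi)\leq2\max_S|\varphi|+cD(\varphi).
\end{equation}

If the lemma were false, there would be continuous functions $\varphi_k$ with
$\inf_{\eta\in H}N(\varphi_k-\eta)=1$ and $D(\varphi_k)\to0$. After subtracting elements
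of $H$ we may assume that $N(\varphi_k)\leq2$. After passing to a subsequence we may
assume that $\varphi_k$ converges on the finite set $S$. Then
$N(\varphi_k-\varphi_l)\to0$ as $k,l\to\infty$, by (\ref{efin}). Thus $\varphi_k$ converges
locally uniformly to a continuous function $\eta$, and $N(\varphi_k-\eta)\to0$. But
$D(\varphi_k)\to0$ forces $\eta\in H$, which is a contradiction.
\qed

If $K$ is centered, then $\int_G dg\,K\varphi$ does not change when an element of $H$
is subtracted from $\varphi$. The lemma therefore gives
\begin{equation} \label{ekey}
\Big|\int_G dg\,K(g)\varphi(g)\Big|\leq c\,D_a(\varphi)\int_G dg\,K(g)\rho(g)^2e^{a\rho(g)}
\end{equation}
for continuous $\varphi$, whenever both factors on the right are finite. This is the
only way in which we use centeredness.

\bigskip

\noindent {\bf Proof of Theorem~\ref{tform}.}
Let $\varphi(g)=(\partial_gf_1,f_2)=(f_1,\partial_{g^{-1}}f_2)$. This function is
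continuous, since at least one of $p,p'$ is finite. From
$\partial_{ug}-\partial_u-\partial_g=\partial_u\partial_g$ we get
\[
|\varphi(ug)-\varphi(u)-\varphi(g)|=|(\partial_gf_1,\partial_{u^{-1}}f_2)|
\leq\rho(g)\Gamma_p(f_1)\Gamma_{p'}(f_2)
\]
for $u\in U$ and $g\in G$. Thus $D_0(\varphi)\leq\Gamma_p(f_1)\Gamma_{p'}(f_2)$. Since
$\int_G dg\,K\varphi=-((I-T)f_1,f_2)$, the theorem follows from (\ref{ekey}) with $a=0$.
The proof of Theorem~\ref{tanal} is now also complete.
\qed

\section{Proof of Theorem~\ref{tdg}} \label{s4}

It suffices to show that $\|T_\lambda\|_{2\to2}\leq e^{\omega\lambda^2}$. The constants
below do not depend on $\lambda$ or $\psi$.

There is a finite set $Z$ with $U^2\subseteq ZU$. Then $U^n\subseteq Z^{n-1}U$, so the
measure of $U^n$ grows at most exponentially. Together with
$s\rho\leq b\rho^2/2+s^2/(2b)$, this shows that for each $b>0$ there is a $c>0$ with
\begin{equation} \label{egint}
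\int_G dg\,e^{s\rho(g)-b\rho(g)^2}\leq ce^{cs^2},\qquad s\geq0 .
\end{equation}

We have $T_\lambda f=\int_G dg\,K(g)\pi(g)f$, where $\pi$ is the representation
\[
\pi(g)=e^{\lambda\psi}L(g)e^{-\lambda\psi}=e^{-\lambda\partial_g\psi}L(g).
\]
Since $\|\partial_g\psi\|_\infty\leq\rho(g)$,
\begin{equation} \label{epi}
e^{-|\lambda|\rho(g)}\|f\|_2\leq\|\pi(g)f\|_2\leq e^{|\lambda|\rho(g)}\|f\|_2 .
\end{equation}
The map $g\mapsto\pi(g)f$ is continuous for compactly supported $f\in L^2$, because
$\psi$ is locally bounded, and hence for all $f\in L^2$ by (\ref{epi}).

If $|\lambda|\geq1$, then (\ref{egint}) and (\ref{epi}) already give
$\|T_\lambda\|_{2\to2}\leq ce^{c\lambda^2}\leq e^{\omega\lambda^2}$. So let $|\lambda|\leq1$,
fix $f\in L^2$, and consider the continuous function
\[
\varphi(g)=\|\pi(g)f\|_2^2-\|f\|_2^2 .
\]
For $u\in U$, the self-adjoint operator $B_u=\pi(u)^*\pi(u)-I$ has norm at most
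$e^{2|\lambda|}-1\leq7|\lambda|$, by (\ref{epi}). Also
$\|\pi(g)f-f\|_2\leq\rho(g)e^{\rho(g)}\Gamma_\pi(f)$, by (\ref{etel}) and (\ref{epi}).
Therefore
\begin{align*}
|\varphi(ug)-\varphi(g)-\varphi(u)|
&=|(B_u\pi(g)f,\pi(g)f)-(B_uf,f)| \\
&\leq7|\lambda|\,\|\pi(g)f-f\|_2\,(\|\pi(g)f\|_2+\|f\|_2) \\
&\leq14|\lambda|\,\rho(g)e^{2\rho(g)}\,\Gamma_\pi(f)\|f\|_2 ,
\end{align*}
that is, $D_2(\varphi)\leq14|\lambda|\Gamma_\pi(f)\|f\|_2$. Now Lemma~\ref{lvar} and
(\ref{ekey}) with $a=2$ give
\begin{align*}
\|T_\lambda f\|_2^2-\|f\|_2^2
&\leq\int_G dg\,K(g)\varphi(g)-\varepsilon\,\Gamma_\pi(f)^2 \\
&\leq c|\lambda|\,\Gamma_\pi(f)\|f\|_2-\varepsilon\,\Gamma_\pi(f)^2
\leq\frac{c^2}{4\varepsilon}\,\lambda^2\|f\|_2^2 .
\end{align*}
Hence $\|T_\lambda\|_{2\to2}\leq e^{\omega\lambda^2}$ in this case too.
\qed

\section{Proof of Theorem~\ref{tgauss}} \label{s5}

For part (I), let $\psi(g)=d(\{g\},F)$. The sets $\{\psi\leq k\}=U^kF$, $k\in\Ni$, are
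open, and $|\psi(ug)-\psi(g)|\leq1$ for $u\in U$, so $\psi\in\ce$. We have $\psi=1$ on $F$
and $\psi\geq d:=d(E,F)$ on $E$. For $\lambda\geq0$, Theorem~\ref{tdg} gives
\[
\|\chi_ET^n\chi_F\|_{2\to2}
=\|\chi_Ee^{-\lambda\psi}\,T_\lambda^n\,e^{\lambda\psi}\chi_F\|_{2\to2}
\leq e^{\omega\lambda^2n-\lambda(d-1)} .
\]
The choice $\lambda=(d-1)/(2\omega n)$ and the inequality $(d-1)^2\geq d^2/2-1$ settle
the case $p=2$. The other cases follow by interpolation, because $\chi_ET^n\chi_F$ is
a contraction in $L^1$ and in $L^\infty$.

For part (II), note that $\Delta\leq e^{c\rho}$, so that $\Delta^{1/2}K\leq ce^{-b\rho^2}$.
This is the case $n=1$. For $n\geq2$ we have $K^{(n)}(g)=(T^{n-2}K,k_g)$, where
$k_g(h)=\Delta(h^{-1})K(gh^{-1})$. Let $\lambda\geq0$. The substitution $x=gh^{-1}$ and
the inequality $\rho(g^{-1}x)\geq\rho(g)-\rho(x)$ give
\begin{align*}
\|e^{-\lambda\rho}k_g\|_2^2
&=\int_G dx\,e^{-2\lambda\rho(g^{-1}x)}\Delta(g^{-1}x)K(x)^2 \\
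&\leq\Delta(g)^{-1}e^{-2\lambda\rho(g)}\|e^{\lambda\rho}\Delta^{1/2}K\|_2^2 .
\end{align*}
By (\ref{egint}), both $\|e^{\lambda\rho}\Delta^{1/2}K\|_2$ and $\|e^{\lambda\rho}K\|_2$ are at
most $ce^{c\lambda^2}$. Applying Theorem~\ref{tdg} with $\psi=\rho$, we obtain
\[
K^{(n)}(g)=(T_\lambda^{n-2}(e^{\lambda\rho}K),e^{-\lambda\rho}k_g)
\leq c\Delta(g)^{-1/2}e^{\omega'\lambda^2n-\lambda\rho(g)}
\]
for some $\omega'>0$. It remains to take $\lambda=\rho(g)/(2\omega'n)$.
\qed

\noindent {\bf Remarks.}

(a) The constant in Lemma~\ref{lstab} comes from a compactness argument and is not
explicit, but it does not involve $K$. All our constants therefore depend on $K$
only through $\inf_UK$ and the bound assumed on the second moment, or the constants
in the sub-Gaussian bound. Since Section~\ref{s4} estimates a single step of the
walk, Theorem~\ref{tdg} also holds for products of the Markov operators of
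different centered densities satisfying uniform assumptions, as in
\cite[Theorems 1.11 and 1.20]{D}.

(b) On an amenable group, centeredness is necessary in Theorems~\ref{tanal}
and~\ref{tdg}. This is shown in \cite[Theorems 1.7 and 1.19]{D}, and we recall a
form of the argument. Amenability implies that convolution by any $P\in L^1$ has
norm at least $|\int_G dg\,P|$ in $L^2$ (see \cite[Chapter 4]{Pat}). Let $K$ satisfy
(ii) and not be centered. Choose a continuous homomorphism $\eta\in\ce$ with
$\mu=\int_G dg\,K\eta>0$, and put $\widehat K(z)=\int_G dg\,Ke^{z\eta}$. Conjugating a
convolution operator by $e^{z\eta}$ multiplies its kernel by $e^{z\eta}$, and this
conjugation is unitary when $z$ is imaginary. Since $\widehat K(it)=1+i\mu t+O(t^2)$,
the choice $t=n^{-1/2}$ gives
\[
\|(I-T)T^n\|_{2\to2}\geq|1-\widehat K(it)|\,|\widehat K(it)|^n\geq bn^{-1/2}
\]
for large $n$, so $T$ is not analytic in $L^2$. If $K$ is sub-Gaussian and
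$\psi=\eta$, then Jensen's inequality gives
$\|T_\lambda^n\|_{2\to2}\geq\widehat K(\lambda)^n\geq e^{\mu\lambda n}$, which contradicts the
estimate of Theorem~\ref{tdg} for small $\lambda>0$.

\end{document}
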